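\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vy}{\mathsf{y}}
\newcommand{\vz}{\mathsf{z}}

\begin{document}

\title{The Input/Output Complexity of Sparse Matrix Multiplication
Beyond the Semiring Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the multiplication of sparse matrices in external memory, with
memory size $M$ and block size $B$. For $N$ nonzero input entries and $Z$
nonzero output entries, Pagh and St\"ockel (ESA '14) gave an algorithm using
$\tO(N\sqrt{Z}/(B\sqrt{M}))$ I/Os. Extending Hong and Kung (STOC '81), they
proved this optimal when only semiring operations are allowed.

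We show that the restriction costs a polynomial factor. Over any field and for
arbitrary sparsity patterns, the bound can be improved by $(N+Z)^{\Omega(1)}$
whenever the memory is polynomially large and $N\sqrt{Z/M}$ is polynomially
larger than $N+Z$. The same holds for counting triangles in sparse graphs.
If the program may depend on the patterns, rows and columns fit in memory,
and $M\le Z\le\min(N,M^2)$, then the factor $(Z/M)^{1/2}$ drops to
$(Z/M)^{1/8+\eps}$. This is the bound known for fast \emph{dense}
multiplication.

The first result comes from a code that applies to every triple loop. For an
arbitrary function $f$ of three words, all sums
$\sum_j f(a_{ij},b_{jk},c_{ik})$ over $U\times U$ arrays can be computed with
$\tO(U^3/(M^{1-\eps}B))$ I/Os when $M$ is at most a small power of $U$. Thus
Hong and Kung's $\sqrt M$ is replaced by almost $M$. We prove that linear codes
cannot give more than a factor $M$.
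\end{abstract}

\section{Introduction}

This paper concerns the number of block transfers needed to multiply two
sparse matrices that do not fit in main memory. The problem includes the
evaluation of a database join followed by a projection. When only selected
entries of the product are wanted, it also includes triangle counting.

For dense $U\times U$ matrices there are two classical answers. With semiring
operations the complexity is $\Theta(U^3/(B\sqrt M))$~\cite{HK}. With
subtraction, fast matrix multiplication~\cite{Strassen} gives about
$(U^2/B)(U^2/M)^{\omega/2-1}$ I/Os, and it is now known that
$\omega\le 9/4$~\cite{OpenAI,ABZ}.

For sparse matrices, Pagh and St\"ockel~\cite{PS} found the analogue of the
first answer. There is an evident obstacle to an analogue of the second. Fast
algorithms save I/Os by adding many blocks together and moving only the sum,
but a sum of sparse blocks usually takes as much space as all its terms. One
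might therefore expect the semiring bound to be the true complexity on very
sparse inputs.

The main contribution of this paper is to show that it is not. We add the
\emph{lists} that describe sparse blocks, addresses included. We then show how
a nonlinear function of the blocks can be recovered from such sums.

\subsection{Preliminaries}\label{sec:pre}

We work over a field $\F$, with matrix multiplication exponent $\omega$. A
sparse matrix is a list of (row, column, value) entries, and $\nnz(A)$ is the
number of nonzero entries of $A$. Logarithms are base 2, and $\tO$ hides
polylogarithmic factors in the problem size. Sizes are assumed to be
sufficiently large, and I/O bounds are understood to be at least 1.

\medskip
{\bf External memory model.} We use the model of Aggarwal and
Vitter~\cite{AV}. Memory holds $M$ words, an I/O moves $B$ consecutive words,
and $M/B$ is at least a suitable constant. A word holds a field element or an
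index with logarithmically many bits. Computation in memory is free. Sorting
$x$ words costs $\tO(x/B)$ I/Os.

\medskip
{\bf The problem we solve.} Given $A$ and $C$, we want the list of nonzero
entries of $AC$. We reduce this to the \emph{triangle problem}. Its input
consists of three lists
\[
E_1\subseteq I\times J,\qquad E_2\subseteq J\times K,\qquad
E_3\subseteq K\times I,
\]
whose entries carry values $x_{ij},y_{jk},z_{ki}\in\F$. Elements of $I,J,K$
are called vertices. The output is the list of all first partial derivatives
of
\[
\Psi=\sum_{(i,j)\in E_1,\ (j,k)\in E_2,\ (k,i)\in E_3}x_{ij}\,y_{jk}\,z_{ki}.
\]
The derivative with respect to $z_{ki}$ is entry $(i,k)$ of the product of the
first two matrices. Given bounds $|E_r|\le N_r\le n$, define
\[
T=\sqrt{N_1N_2N_3/M},\qquad q_I=T/N_2,\qquad q_J=T/N_3,\qquad q_K=T/N_1 .
\]
Then
\begin{equation}\label{eq:shares}
N_1=q_Iq_JM,\quad N_2=q_Jq_KM,\quad N_3=q_Kq_IM,\quad T=q_Iq_Jq_KM .
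\end{equation}
The classical cost is $T/B$. It corresponds to cutting $I,J,K$ into
$q_I,q_J,q_K$ parts and loading every triple of parts.

\subsection{Related work}

Hong and Kung~\cite{HK} showed that $O(M)$ matrix entries support only
$O(M^{3/2})$ elementary products. This argument underlies lower bounds for
distributed multiplication~\cite{ITT}, general loop nests~\cite{Christ},
triangle listing~\cite{PSi} and sparse products~\cite{PS,Dinh}. The tight
semiring bound of~\cite{PS} is
$\tilde\Theta(\frac NB\min(\sqrt{Z/M},N/M))$. Its second term is the smaller
one only when $N\sqrt{Z/M}<Z$, so that writing the output would dominate.

In the RAM model, fast multiplication helps with sparse inputs after the dense
parts have been separated out~\cite{YZ}. Abboud, Bringmann, Fischer and
K\"unnemann~\cite{ABFK} obtained time $O((N+Z)^{1.346})$, and their exponent
would be $4/3$ if $\omega=2$. Alman and Vassilevska Williams~\cite{AVW}
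recently gave a faster algorithm for selected entries of a thin dense product.
Such algorithms save I/Os when the memory is small. For $N=Z$ and
$M\ge\sqrt N$, however, the bound of~\cite{PS} is at most $\tO(N^{5/4}/B)$. We
know of no published polynomial improvement for general sparse inputs in this
range.

Patterns known in advance are standard in the \emph{supported low-bandwidth
model}. There, $U$ machines each hold $O(d)$ entries and can send and receive
one word per round. The inputs and the requested output positions have at most
$d$ entries in each row and column. The best bound over fields is
$O(\min(d^{3/2},dU^{1/3},U^{10/9+\eps}))$ rounds; see Gupta, Suomela and
Vahidi~\cite{GSV}, who ask whether the exponent $3/2$ can be reduced.

We use several earlier ideas. Recovering a value of a polynomial from its
values on masked inputs goes back to Beaver and Feigenbaum~\cite{BF} and is
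the basis of Lagrange coded computing~\cite{LCC}. Computing several matrix
products at once from sums of their entries is the idea of Pan's
aggregation~\cite{Pan} and of the simultaneous constructions in~\cite{CKSU}.
Our treatment of skew starts from the random partitions of~\cite{BKS}, and our
search for the output positions follows~\cite{ABFK}. For known patterns we use
the graphs of Ruzsa and Szemer\'edi~\cite{RS}. As in~\cite{CW}, sets without
arithmetic progressions serve to remove unwanted terms.

\subsection{New results}

Our main theorem improves the bound of~\cite{PS} for every sparsity pattern,
in the whole range where the memory is polynomially large and the bound is
polynomially superlinear.

\begin{theorem}\label{thm:main}
For every $0<\eps<1$ there are $\delta=\Omega(\eps/\log(2/\eps))$ and a
randomized algorithm with the following property. It is given matrices $A,C$
over $\F$ with $\nnz(A)+\nnz(C)\le N$, and a bound $Z\ge\nnz(AC)$. Let
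$n=N+Z$. If $M\ge n^\eps$ and $N\sqrt{Z/M}\ge n^{1+\eps}$, then it outputs
$AC$ with probability at least $1-1/n$, using
\[
O\!\left(\frac{N\sqrt Z}{B\sqrt M}\cdot n^{-\delta}\right)\quad\text{I/Os}.
\]
\end{theorem}

Cancellations are allowed. Boolean products are covered by working modulo a
prime larger than $N$. Lemma~\ref{lem:triangle} below also shows that the
triangles through every edge of an $n$-edge graph can be counted with
$O(n^{3/2-\delta}/(B\sqrt M))$ I/Os when $n^\eps\le M\le n^{1-2\eps}$. This is
polynomially below the optimal bound for listing them~\cite{PSi}.

The lower bound of~\cite{PS} holds even for programs tailored to the positions
of the nonzeros. For such programs we get the full saving of fast dense
multiplication. The program is not charged to the data memory, as
in~\cite{HK,PS}.

\begin{theorem}\label{thm:known}
Fix patterns for $A$ and $C$ with at most $N$ positions each, and a set $S$ of
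at most $Z$ output positions. Suppose that each of the three has at most $M$
positions in every row and column, and that $M\le Z\le\min(N,M^2)$. For every
$\eps>0$ there is a straight-line program over $\F$ that computes the entries
of $AC$ in $S$ with
\[
\tO\!\left(\frac NB\left(\frac ZM\right)^{\omega/2-1+\eps}\right)
\quad\text{I/Os}.
\]
\end{theorem}

Here $\omega/2-1\le1/8$, against $1/2$ in the semiring model. The same
construction answers the question of~\cite{GSV} over fields when
$d\ge U^{8/21+\Omega(1)}$.

\begin{corollary}\label{cor:lb}
Over any field, $d$-sparse multiplication in the supported low-bandwidth model
takes $O(U^\eps(dU^{1/9}+d^{4/5}U^{4/15}))$ rounds, for every $\eps>0$.
\end{corollary}

The code behind Theorem~\ref{thm:main} needs no algebraic structure in the
loop body.

\begin{theorem}\label{thm:loop}
Let $f$ map three words of $\Theta(\log U)$ bits to a nonnegative integer of
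that length, using $O(\log U)$ words of workspace. Given three $U\times U$
arrays, the values $\sum_jf(a_{ij},b_{jk},c_{ik})$ for all $i,k$ can be
computed deterministically with
\begin{enumerate}
\item[(a)] $\tO(U^3/(MB))$ I/Os if $M\le U^{c/\log\log U}$, for a constant
$c>0$;
\item[(b)] $\tO(U^3/(M^{1-\eps}B))$ I/Os if $M\le U^{c_\eps}$, for every
$\eps>0$ and a constant $c_\eps>0$.
\end{enumerate}
The same holds with $\min_j$ in place of $\sum_j$.
\end{theorem}

Our last result shows that linear coding cannot give a larger power of $M$. A
\emph{linear scheme} consists of tasks. Each task receives $M$ linear forms in
the input variables and returns polynomials in these forms. Each output is a
linear combination of the returned polynomials. We charge $M/B$ I/Os per task
and nothing for encoding or decoding.

\begin{theorem}\label{thm:lower}
Every linear scheme that computes the polynomials
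$\sum_jx_{ij}x'_{ij}y_{jk}y'_{jk}$, where $i,j,k\in[U]$, has cost at least
$U^3/(MB)$.
\end{theorem}

These are results about I/Os, and the algorithms of Theorems~\ref{thm:main}
and~\ref{thm:loop} spend much more internal computation than the classical
ones. The constant $\delta$ is small, and we do not determine the optimal
exponent for unknown patterns. Theorem~\ref{thm:lower} does not cover
nonlinear preprocessing.

\medskip
{\bf Paper structure.} Section~\ref{sec:code} constructs the code and proves
Theorem~\ref{thm:loop}. Section~\ref{sec:upper} applies the code to sparse
matrices and proves Theorem~\ref{thm:main}. Section~\ref{sec:known} treats
known patterns, and Section~\ref{sec:lower} contains the lower bound.

\section{Coded triple loops}\label{sec:code}

Let $F(x,y,z)$ be a polynomial over $\F$ in three groups of $s$ variables.
Call $F$ \emph{admissible} if every monomial contains a variable from each
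group, and the monomials and their coefficients can be enumerated with $O(s)$
words of workspace. A \emph{loop} of shape $p_1\times p_2\times p_3$ has input
vectors $x_{ij},y_{jk},z_{ki}\in\F^s$. To \emph{solve} it is to evaluate all
first partial derivatives of
\[
\Phi=\sum_{i\in[p_1],\ j\in[p_2],\ k\in[p_3]}F(x_{ij},y_{jk},z_{ki}).
\]

\begin{lemma}\label{lem:code}
Let $F$ be admissible of degree at most $D$. Let $\ell,e\ge1$ be integers, and
let $g>De$ be a prime other than the characteristic of $\F$. Suppose that
$p_1,p_2,p_3\ge(2g)^\ell$ and $M\ge c_02^\ell gs$, for a suitable constant
$c_0$. Then the loop can be solved deterministically with
\[
\tO\!\left(\frac{p_1p_2p_3\,s\,g^{\lceil\ell/e\rceil+1}}{2^\ell B}\right)
\quad\text{I/Os}.
\]
\end{lemma}

By Bertrand's postulate each of the intervals $(De,2De]$ and $(2De,4De]$
contains a prime. We always choose $g\le4De$.

\paragraph{High-level description.}
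With $m$ vectors from each array in memory, a classical algorithm performs
$m^{3/2}$ iterations. We instead load $m=2^\ell$ coded vectors per array, each
a combination of $m$ input vectors, and evaluate $F$ on $m^2$ triples of them.
Each evaluation belongs to a different iteration, whose arguments are masked
by other inputs. We arrange that every iteration is evaluated at a few points
of a low-degree family of masks. Averaging over these points removes the
masks.

\subsection{The code}

Let $R=\F[\theta]/(1+\theta+\dots+\theta^{g-1})$. In this ring $\theta^g=1$,
the number $g$ is invertible, and
\begin{equation}\label{eq:roots}
\sum_{t\in\ZZ_g}\theta^{-ta}=0\qquad\text{for }0<a<g.
\end{equation}
Let $V=\{0,\vx,\vy,\vz\}$ be the group $\ZZ_2^2$, so $\vx+\vy+\vz=0$. We
encode $4^\ell$ separate loops together. They are indexed by $\tau\in V^\ell$,
and loop $\tau$ has inputs $x^\tau_{ij},y^\tau_{jk},z^\tau_{ki}$ with
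$i,j,k\in\ZZ_g^\ell$.

Divide the levels $1,\dots,\ell$ into $L=\lceil\ell/e\rceil$ bands of at most
$e$ levels, and let $[u]$ be the band of level $u$. A \emph{task} is an array
$w=(w_{u,v})$ over $\ZZ_g$, with $u\in\{1,\dots,\ell\}$ and $v\in V$, whose
row sums depend only on the band:
\[
\sum_{v\in V}w_{u,v}=t_{[u]}\qquad\text{for some }t\in\ZZ_g^L.
\]
There are $g^{3\ell+L}$ tasks. For a task $w$ and $\tau\in V^\ell$, define
$\nu(w,\tau)=\sum_uw_{u,\tau_u}$ and three indices by
\[
i(w,\tau)_u=w_{u,\tau_u+\vy},\qquad
j(w,\tau)_u=w_{u,\tau_u+\vz},\qquad
k(w,\tau)_u=w_{u,\tau_u+\vx}.
\]
For each of the $2^\ell$ cosets $Q$ of $\{0,\vx\}^\ell$, the task receives
\[
\hat x_{w,Q}=\sum_{\sigma\in Q}\theta^{\nu(w,\sigma)}\,
x^\sigma_{i(w,\sigma),\,j(w,\sigma)}\ \in R^s .
\]
It also receives vectors $\hat y_{w,Q}$ for the cosets of $\{0,\vy\}^\ell$,
defined in the same way with indices $(j,k)$, and vectors $\hat z_{w,Q}$ for
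the cosets of $\{0,\vz\}^\ell$, with indices $(k,i)$. Write $\hat x_{w,\tau}$
for the vector whose coset contains $\tau$, and likewise for $\hat y$ and
$\hat z$. The polynomial of the task is
\[
G_w=\sum_{\tau\in V^\ell}F\bigl(\theta^{-\nu(w,\tau)}\hat x_{w,\tau},\
\theta^{-\nu(w,\tau)}\hat y_{w,\tau},\
\theta^{-\nu(w,\tau)}\hat z_{w,\tau}\bigr).
\]

\begin{lemma}\label{lem:identity}
As polynomials in the inputs,
$\ \sum_wG_w=g^L\sum_\tau\sum_{i,j,k}F(x^\tau_{ij},y^\tau_{jk},z^\tau_{ki})$.
\end{lemma}

\begin{proof}
Fix $\tau$. Tasks correspond bijectively to tuples $(i,j,k,t)$: the three
indices give three entries of each row of $w$, and the fourth entry is
\[
w_{u,\tau_u}=t_{[u]}-i_u-j_u-k_u .
\]
Fix $i,j,k$ and let $t$ vary.

Let $\sigma$ be obtained from $\tau$ by adding $\vx$ at a set $P$ of levels.
For $u\in P$ we have $i(w,\sigma)_u=j_u$ and $j(w,\sigma)_u=i_u$. At the other
levels the two indices are unchanged. So the input vector that $\sigma$
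contributes to $\hat x_{w,\tau}$ does not depend on $t$. Moreover,
\[
\nu(w,\sigma)-\nu(w,\tau)=\sum_{u\in P}(i_u+j_u+2k_u)-\sum_{u\in P}t_{[u]} .
\]
Put $\zeta_r=\theta^{-t_r}$. It follows that
$\theta^{-\nu(w,\tau)}\hat x_{w,\tau}$ is a polynomial in
$\zeta_1,\dots,\zeta_L$, with coefficients independent of $t$ and degree at
most $e$ in each variable. Its constant term comes from $P=\emptyset$ and is
$x^\tau_{ij}$.

Adding $\vy$ at a level exchanges $j_u$ and $k_u$, and adding $\vz$ exchanges
$k_u$ and $i_u$. The same reasoning therefore applies to the other two
arguments of $F$. Hence the $\tau$-term of $G_w$ is a polynomial in the
$\zeta_r$ of degree at most $De<g$ in each variable, with constant term
$F(x^\tau_{ij},y^\tau_{jk},z^\tau_{ki})$. By~(\ref{eq:roots}), summing over
$t$ leaves $g^L$ times this constant term. Now sum over $i,j,k$ and $\tau$.
\qed
\end{proof}

\subsection{I/O complexity analysis}

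\begin{proof}[of Lemma~\ref{lem:code}]
Pad the arrays with zero vectors and cut the loop into cubes of side $g^\ell$.
By admissibility the padding contributes nothing. There are
$\Theta(p_1p_2p_3/g^{3\ell})$ cubes, and at least $4^\ell$ of them. Group them
into batches of $4^\ell$, filling the last batch with zeros, and apply the
code to each batch. The total number of words received by all tasks is
\[
W=O\!\left(\frac{p_1p_2p_3}{4^\ell g^{3\ell}}\cdot g^{3\ell+L}\cdot
2^\ell sg\right)
=O\!\left(\frac{p_1p_2p_3\,s\,g^{L+1}}{2^\ell}\right).
\]

For fixed $t$, the map $x\mapsto\hat x$ is a Kronecker product of $\ell$
matrices, one for each level. Each has $2g^3$ rows, $4g^2$ columns and two
nonzeros per row. Apply these factors one at a time. Since $4g^2\le2g^3$, no
intermediate array is larger than the final one. To apply a factor, make a
tagged copy of the relevant input for each nonzero of the matrix, sort the
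copies by destination, and add. We do this for all batches and all $t$
together, and likewise for $y$ and $z$. Encoding thus costs $\tO(W/B)$ I/Os.
The transposed maps have the same cost.

Sort the coded vectors by task. The data of one task fits in memory, so one
scan computes the derivatives of every $G_w$ with respect to its coded
vectors. By Lemma~\ref{lem:identity} and the chain rule, applying the
transposed maps, summing over $t$ and dividing by $g^L$ gives the derivatives
for every cube. A final sort adds the contributions of the cubes that share an
input. \qed
\end{proof}

\begin{corollary}\label{cor:code}
For fixed $0<\eta<1$ and every $D\ge3$ there are $g=O(D\log D)$ and
$1\le\kappa=O(\log D)$ with the following property. Let $m\ge2$ be a power of
two with $m^\kappa\le\min(p_1,p_2,p_3)$ and $c_0mgs\le M$. Then an admissible
loop of degree at most $D$ can be solved with
$\tO(p_1p_2p_3\,sg^2/(m^{1-\eta}B))$ I/Os.
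\end{corollary}

\begin{proof}
Choose $e=O(\log D)$ with $(4De)^{1/e}\le2^\eta$, and put $\kappa=\log(8De)$
and $\ell=\log m$. Then $(2g)^\ell\le m^\kappa$ and
$g^{\lceil\ell/e\rceil}\le gm^\eta$. \qed
\end{proof}

\subsection{Arbitrary loop bodies}

To turn a function of words into a polynomial, cut each word into $a$ digits
of $\lambda$ bits, and represent each digit by a unit vector of length
$2^\lambda$. We call this the \emph{digit encoding}.

\begin{proof}[of Theorem~\ref{thm:loop}]
Let words have $b$ bits and work modulo a prime larger than $U2^b$. Use the
digit encoding with $a=\lceil b/\lambda\rceil$, and give the third array one
extra coordinate $z_0$. Let
\[
F=z_0\sum_{\alpha,\beta,\gamma}f(\alpha,\beta,\gamma)
\prod_{r=1}^ax_{r,\alpha_r}\,y_{r,\beta_r}\,z_{r,\gamma_r},
\]
where the sum is over triples of words and $\alpha_r$ is digit $r$ of
$\alpha$. This polynomial is admissible, with $D=3a+1$ and $s=a2^\lambda+1$.
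The derivatives with respect to the extra coordinates are the required sums.

If $M$ is polylogarithmic in $U$, the plain loop meets both bounds. We may
therefore assume that the values of $\ell$ and $\log m$ below are positive.

For (a), apply Lemma~\ref{lem:code} with $\lambda=1$ and
$e=\ell=\lfloor\log(M/\log^4U)\rfloor$. Then $s=O(\log U)$ and
$g=O(\log^2U)$, so the memory condition holds. Also $(2g)^\ell\le U$ if $c$ is
small enough. The cost is $\tO(U^3/(MB))$.

For (b), assume $\eps<1$, and take $\eta=\eps/3$ and
$\lambda=\lceil\eta\log M\rceil$. Then $s=\tO(M^\eta)$ and
$D=O(\log U/\log M)$. Apply Corollary~\ref{cor:code} with the largest $m$
allowed by the memory, so that $m=\tilde\Omega(M^{1-\eta})$. The cost is
$\tO(U^3/(M^{1-3\eta}B))$. Put $\xi=\log M/\log U$. The condition
$m^\kappa\le U$ follows from $O(\xi\log(2/\xi))\le1$, which holds for all
sufficiently small $\xi$.

For minima, append a threshold to each $c_{ik}$ and count the $j$ for which
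$f$ is at most that threshold. Then $b$ rounds of simultaneous binary search
find all the minima. \qed
\end{proof}

\section{Cache-aware upper bound}\label{sec:upper}

We first solve the triangle problem, with the notation of
Section~\ref{sec:pre}.

\begin{lemma}\label{lem:triangle}
For every $0<\eps<1$ there is $\delta=\Omega(\eps/\log(2/\eps))$ such that, if
$M\ge n^\eps$ and $T\ge n^{1+\eps}$, the triangle problem can be solved with
$O(T/(n^\delta B))$ I/Os and failure probability at most $n^{-2}$.
\end{lemma}

\subsection{Algorithm overview}

We color the vertices, using somewhat more colors than the classical algorithm
does. The entries of one list that have a given pair of colors form a
\emph{cell}. We write each cell as a vector and solve the resulting loop with
the code. Finer cells increase the volume of the loop, but the code saves more
than this increase. The plan fails if one part consists of a few vertices of
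very high degree, because that part cannot be colored finely. We then either
list paths directly, or first apply some levels of Strassen's algorithm.

Fix the following parameters. For a constant $0<\mu<1$, let
\[
\rho=n^\mu,\qquad a=\lceil4/\mu\rceil,\qquad H=n^{1/a}\le\rho^{1/4}.
\]
Let $\kappa=O(\log(2/\mu))$ be given by Corollary~\ref{cor:code} for $D=6a+3$
and $\eta=0.01$. We can choose $\mu=\Omega(\eps/\log(2/\eps))$ so that
$200\kappa\mu\le\eps$. Then
\begin{equation}\label{eq:large}
M,\ T/n,\ q_I,\ q_J,\ q_K\ \ge\ \rho^{200\kappa}.
\end{equation}
By sorting, we rename the vertices of each part with integers of size $O(n)$.

\subsection{Balanced colorings}

\begin{lemma}\label{lem:color}
Suppose a list has at most $N$ entries, with $O(N/p)$ in each row and
$O(N/p')$ in each column. Color the rows with $p$ colors and the columns with
$p'$ colors, independently and uniformly. If all parameters are $n^{O(1)}$,
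then with probability $1-n^{-10}$ every cell has $O((N/(pp')+1)\log^2n)$
entries.
\end{lemma}

\begin{proof}
By Chernoff's bound, a sum of independent variables in $[0,\Delta]$ with mean
$E$ is $O(E+\Delta\log n)$, except with probability $n^{-C}$ for any desired
constant $C$. Color the rows first. Each row color then has $O((N/p)\log n)$
entries in total, of which $O(N/(pp')+\log n)$ lie in any one column. Now
color the columns and apply the bound again, with $E=O(N\log n/(pp'))$ and
$\Delta=O(N/(pp')+\log n)$. \qed
\end{proof}

Colors are attached to entries by sorting. The algorithm aborts if a cell is
larger than predicted.

\subsection{Coded multiplication of cells}

\begin{lemma}\label{lem:cells}
Let $1\le\sigma\le M/\rho$. Suppose that a triangle instance has vertex names
of size $O(n)$ and is colored with $p_I,p_J,p_K\ge(M/\sigma)^\kappa$ colors,
and that each cell has $\tO(\sigma)$ entries. Then it can be solved with
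\[
\tO\bigl(p_Ip_Jp_K\cdot\sigma\,\rho^{1/2}(\sigma/M)^{0.99}/B\bigr)
\quad\text{I/Os}.
\]
\end{lemma}

\begin{proof}
Write an entry as a record consisting of its value and the digit encodings of
its two vertices, with $a$ digits each. A record has $O(H)$ coordinates. Pad
all cells with zero records to a common length, obtaining vectors of length
$s$ with $\sigma\le s=\tO(\sigma H)$.

For two encoded names, the product over the $a$ digits of the inner products
of their unit vectors is 1 if the names agree and 0 otherwise. Let $F$ be the
sum, over triples of records taken one from each of its arguments, of the
product of the three values and the three equality tests needed to form a
triangle. Then $F$ is admissible of degree $6a+3$. Every triangle belongs to
exactly one triple of colors. So the derivatives of $\Phi$ with respect to the
value coordinates solve the triangle problem.

Apply Corollary~\ref{cor:code} with the largest $m$ allowed by the memory.
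Then $m\le M/\sigma$, and $m=\tilde\Omega(M/(\sigma H))$, which is at least 2.
The cost is
\[
\tO\bigl(p_Ip_Jp_K\,\sigma H(\sigma H/M)^{0.99}/B\bigr),
\]
and $H^2\le\rho^{1/2}$. Forming the vectors by sorting is within this bound,
because each number of colors is at least $m$. \qed
\end{proof}

\subsection{I/O complexity analysis}

\begin{proof}[of Lemma~\ref{lem:triangle}]
Give a vertex $i\in I$ the weight $\deg_1(i)/N_1+\deg_3(i)/N_3$, where
$\deg_r$ counts entries in $E_r$. The weights add up to at most 2. Group the
vertices by the power of two $n_I$ for which the weight lies in
$(1/n_I,2/n_I]$, and treat $J$ and $K$ in the same way. This splits the
triangles among $O(\log^3n)$ instances, whose answers we add.

Fix one instance and keep the bounds $N_1,N_2,N_3$. Now $|I|\le2n_I$, and
every $i\in I$ has $\deg_1(i)\le2N_1/n_I$ and $\deg_3(i)\le2N_3/n_I$. The same
holds for $J$ and $K$. The problem is symmetric under rotating the three
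parts. We show that $\tO(T\rho^{-0.48}/B)$ I/Os suffice, so that we can take
$\delta=\mu/3$.

\medskip\noindent
\emph{Case 1: $n_I\ge\rho q_I$, $n_J\ge\rho q_J$ and $n_K\ge\rho q_K$.}
Color the parts at random with $\lceil\rho q_I\rceil$, $\lceil\rho q_J\rceil$
and $\lceil\rho q_K\rceil$ colors. By Lemma~\ref{lem:color}
and~(\ref{eq:shares}), cells have $\tO(\sigma)$ entries for $\sigma=M/\rho^2$.
By~(\ref{eq:large}), Lemma~\ref{lem:cells} applies. Its cost is $\tO(1/B)$
times
\[
\frac{\rho^3T}{M}\cdot\frac M{\rho^2}\cdot\rho^{1/2}\cdot\rho^{-1.98}
=T\rho^{-0.48}.
\]

\medskip\noindent
\emph{Case 2: some part, say $J$, has $n_J\ge\rho q_JM$.}
Each $j\in J$ has $\deg_1(j)\le2q_I/\rho$. Thus $E_1$ and $E_2$ form at most
$2N_2q_I/\rho=2T/\rho$ paths $(i,j,k)$. List these paths by a sort-merge join,
match them with $E_3$, and add up the contributions to each derivative. This
costs $\tO(T/(\rho B))$.

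\medskip\noindent
\emph{Case 3: neither case applies.}
After a rotation we have $n_I<\rho q_I$, $n_J<\rho q_JM$ and $n_K<\rho q_KM$.

We first bound the degrees in $E_2$. Replace each $j$ by as few copies as
possible, dividing its entries of $E_2$ so that each copy has at most
$\lceil q_K\rceil$ of them. Every copy keeps all the entries of $j$ in $E_1$.
Split the vertices of $K$ in the same way, with bound $\lceil q_J\rceil$,
copying their entries in $E_3$. The polynomial $\Psi$ is unchanged, and the
derivative for a copied entry is the sum over its copies. We now have
\[
|I|\le2\rho q_I,\qquad|J|\le3\rho q_JM,\qquad|K|\le3\rho q_KM .
\]
The last two bounds are at most $3n$. Store $E_1$ and $E_3$ as dense matrices
$X$ and $X'$, each of size $O(\rho^2n)$. Let $Y$ be the sparse matrix of
$E_2$, so that $\Psi=\tr(XYX')$.

Let $r$ be the power of two in $[\rho^{40},2\rho^{40})$. Pad each dimension to
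a multiple of $r$ and cut each matrix into $r\times r$ blocks. Strassen's
algorithm~\cite{Strassen}, iterated $\log r$ times, gives an identity
\[
\tr(XYX')=\sum_{u=1}^{7^{\log r}}\tr(X_uY_uX'_u),
\]
where $X_u,Y_u,X'_u$ are linear combinations of the blocks of $X,Y,X'$
respectively. There are at most $r^{2.81}$ terms. Forming one term, and
mapping its derivatives back by the chain rule, costs $\tO(\rho^2n/B)$ I/Os.
In total this is $\tO(\rho^{122}n/B)\le\tO(T/(\rho B))$.

Each term is a triangle instance. As the list of $Y_u$ we use the union of the
patterns of the blocks of $Y$. It has at most $N_2$ entries, with at most
$r\lceil q_K\rceil$ in a row and $r\lceil q_J\rceil$ in a column. Give every
row of $X_u$ its own color, and color the other two parts at random, using
\[
p_I=\lceil2\rho q_I/r\rceil,\qquad p_J=\lceil rq_J\rceil,\qquad
p_K=\lceil rq_K\rceil
\]
colors. Since $M\ge r^2$, Lemma~\ref{lem:color} applies to $Y_u$ and gives
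cells with $\tO(M/r^2)$ entries. Each random color class has
$\tO(\rho M/r^2)$ vertices by Chernoff's bound. This bounds the cells of $X_u$
and $X'_u$.

We can therefore take $\sigma=\rho M/r^2$. Here
$\rho\le M/\sigma\le\rho^{80}$, and all three numbers of colors are at least
$\rho^{80\kappa}$ by~(\ref{eq:large}). By Lemma~\ref{lem:cells}, the cost of
all the terms is $\tO(1/B)$ times
\[
r^{2.81}\cdot\frac{\rho rT}{M}\cdot\frac{\rho M}{r^2}\cdot\rho^{1/2}
\left(\frac{\rho}{r^2}\right)^{0.99}
\le\ T\rho^{3.5}r^{-0.17}\ \le\ T\rho^{-3}.
\]

Fewer than $n^2$ colorings are drawn in all, so a union bound gives the
claimed failure probability. \qed
\end{proof}

\subsection{Finding the output positions}

\begin{proof}[of Theorem~\ref{thm:main}]
Rename the nonempty rows of $A$ with integers below $2^h$, where
$h=O(\log N)$ and $h\ge1$. For $0\le l\le h$ let
\[
S_l=\{(\lfloor i/2^l\rfloor,k):(AC)_{ik}\ne0\}.
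\]
Each of these sets has at most $Z$ elements. We find them from $l=h$
downwards.

Choose a uniformly random $0/1$ vector $\xi$. Let $A^{(l)}$ be the matrix
whose row $v$ is the sum of the rows $\xi_iA_{i*}$ with
$\lfloor i/2^l\rfloor=v$. It has at most $N$ nonzeros and can be formed by
sorting. An entry of $A^{(l)}C$ outside $S_l$ is zero. An entry in $S_l$ is a
nonzero linear form in $\xi$, so it is nonzero with probability at least
$1/2$. With $O(\log n)$ independent choices of $\xi$ we therefore detect every
element of $S_l$, except with probability $n^{-3}$.

For $l=h$ the matrix $A^{(l)}$ has a single row, and sorting computes its
product with $C$. For $l<h$, the set $S_l$ is contained in the union of
\[
\{(2v,k):(v,k)\in S_{l+1}\}\quad\text{and}\quad
\{(2v+1,k):(v,k)\in S_{l+1}\}.
\]
Evaluating $A^{(l)}C$ on either set is a triangle problem with $N_1=N_2=N$ and
$N_3=Z$, so $T=N\sqrt{Z/M}$. At level 0 we use $A$ itself and obtain the
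nonzero entries of $AC$. There are $O(\log^2n)$ calls to
Lemma~\ref{lem:triangle}, and halving $\delta$ absorbs this factor. \qed
\end{proof}

\section{Upper bound for known patterns}\label{sec:known}

When the patterns are known, addresses need not be stored at all. We pack the
values into short arrays and define a bilinear product of arrays that
multiplies exactly the right pairs. The sparse product then becomes a dense
matrix product whose entries are arrays.

\begin{lemma}\label{lem:known}
Fix $E_1,E_2,E_3$ such that each vertex has at most $M$ entries in each list,
and suppose $T\ge n$. Let $q=\min(T/n,\sqrt M)$. For every $\eps>0$, a
straight-line program computes the sums $\sum_jx_{ij}y_{jk}$ for all
$(k,i)\in E_3$ with $\tO(T/(q^{3-\omega-\eps}B))$ I/Os.
\end{lemma}

\begin{proof}
We prove the bound with $O(\eps)$ in place of $\eps$, which suffices.

\medskip\noindent\emph{Labels.}
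By Behrend's theorem~\cite{Behrend}, $[h]$ has a subset $\mathcal B$ of size
$h^{1-o(1)}$ with no nontrivial three-term arithmetic progression. Choose
$h=O(q^{1+\eps})$ with $h|\mathcal B|\ge q^2$. Let $\mathcal L\subseteq[3h]^3$
consist of $\lceil q^2\rceil$ triples of the form $(v,v+b,v+2b)$ with
$v\in[h]$ and $b\in\mathcal B$. Any two coordinates determine such a triple.
Moreover:
\begin{quote}
$(*)$ If $\mathcal L$ contains triples of the forms $(\alpha,\beta,\cdot)$,
$(\alpha,\cdot,\gamma)$ and $(\cdot,\beta,\gamma)$, then all three equal
$(\alpha,\beta,\gamma)$.
\end{quote}
Indeed, their differences satisfy $b_1=\beta-\alpha$, $2b_2=\gamma-\alpha$ and
$b_3=\gamma-\beta$. Thus $b_1+b_3=2b_2$, which forces $b_1=b_2=b_3$.

Give each $i\in I$ a random group in $[\lceil q_I/q\rceil]$ and a random label
$(\alpha_i,\beta_i,\gamma_i)\in\mathcal L$. Together these form one of
$\Theta(qq_I)$ colors. Treat $J$ and $K$ in the same way. Since
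$q\le q_I,q_J,q_K$, equation~(\ref{eq:shares}) shows that degrees at most $M$
satisfy the hypothesis of Lemma~\ref{lem:color}. Since also $q^2\le M$, we can
fix a coloring whose cells have $\tO(M/q^2)$ entries. Number the entries
within each cell.

\medskip\noindent\emph{Packing.}
Fix one group in each part. Store each list as a $3h\times3h$ matrix whose
entries are arrays. An entry $(u,v)$ with number $s$ in its cell goes into
matrix entry $(\gamma_u,\gamma_v)$, at \emph{position} $(\alpha_u,\beta_v,s)$
of the array. These data determine both labels, so no two entries collide.
Unused positions hold zero. The arrays have a common length $M'$, with
$M\le M'=\tO(Mq^{2\eps})$ after padding. Call the three matrices $X,Y,X'$.

Let $\mathcal P$ be the set of triples of positions occupied by the three
entries of a triangle. For arrays $x,y,z$ put
$\Lambda(x,y,z)=\sum_{(p,p',p'')\in\mathcal P}x_py_{p'}z_{p''}$. We claim that
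\begin{equation}\label{eq:pack}
\sum_{\gamma,\gamma',\gamma''}\Lambda\bigl(X_{\gamma\gamma'},
Y_{\gamma'\gamma''},X'_{\gamma''\gamma}\bigr)=\Psi ,
\end{equation}
where $\Psi$ is restricted to the three chosen groups.

Consider the element of $\mathcal P$ given by a triangle $(i,j,k)$. Its
positions have the forms $(\alpha_i,\beta_j,\cdot)$,
$(\alpha_j,\beta_k,\cdot)$ and $(\alpha_k,\beta_i,\cdot)$. Suppose all three
are occupied in the term $(\gamma,\gamma',\gamma'')$. From $X$ we get a label
$(\alpha_i,\cdot,\gamma)$, and from $X'$ a label $(\cdot,\beta_i,\gamma)$.
Together with the label of $i$, property $(*)$ gives $\gamma=\gamma_i$. In the
same way $\gamma'=\gamma_j$ and $\gamma''=\gamma_k$. So this element of
$\mathcal P$ contributes exactly $x_{ij}y_{jk}z_{ki}$. In particular it comes
from only one triangle, and~(\ref{eq:pack}) follows.

\medskip\noindent\emph{Multiplying.}
Define a bilinear product of arrays by
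$\langle x\ast y,z\rangle=\Lambda(x,y,z)$. By~(\ref{eq:pack}), the matrix
product $XY$, taken with $\ast$ as the product of entries, contains all the
required sums for these groups.

There is a bilinear algorithm for $3h\times3h$ matrices with
$O(h^{\omega+\eps})$ operations and depth $O(\log h)$~\cite[Ch.~15]{BCS}. Its
correctness uses only bilinearity of the product of entries, so it is valid
for $\ast$. A linear operation on arrays costs $O(M'/B)$ I/Os. A product
$\ast$ costs $O((M'/M)^3M/B)$ I/Os: cut the three arrays into pieces that fit
in memory and visit every triple of pieces.

There are $O(q_Iq_Jq_K/q^3)=O(T/(Mq^3))$ triples of groups. Their total cost,
including the addition of their results, is $\tO(Tq^{\omega-3+O(\eps)}/B)$.
Packing and unpacking are fixed rearrangements of $\tO(nq^{4\eps})$ words.
They are within the bound because $n\le T/q$ and $\omega\ge2$. \qed
\end{proof}

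\begin{proof}[of Theorem~\ref{thm:known}]
Use $N_1=N_2=n=N$ and $N_3=Z$. Then $q=\sqrt{Z/M}$ and $T=Nq$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:lb}]
Use $N_1=N_2=N_3=n=Ud$ and $M=\lceil dU^{1/9}+d^{4/5}U^{4/15}\rceil$, so that
$d\le M\le n$. We have $\omega\le9/4$ over every field~\cite{OpenAI,ABZ}, and
hence
\[
T/q^{3-\omega}\le\max\bigl(n^{9/8}M^{-1/8},\ n^{3/2}M^{-7/8}\bigr)\le UM .
\]
The construction above therefore consists of $U^{1+O(\eps)}$ independent
products of arrays of length $MU^{O(\eps)}$, preceded and followed by linear
circuits. These circuits have size $MU^{1+O(\eps)}$. They can be arranged in
polylogarithmically many layers with fan-in and fan-out two.

Distribute the products, and the gates of each layer, evenly among the
machines. In each step a machine sends and receives $MU^{O(\eps)}$ words. The
communication pattern is a known bipartite multigraph, so an edge coloring
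schedules it in that many rounds. Rescaling $\eps$ completes the proof. \qed
\end{proof}

\section{Lower bound}\label{sec:lower}

The algorithm of Lemma~\ref{lem:code} is a linear scheme. A task that holds
$m$ coded vectors per array contributes to $m^2$ iterations. We show that this
quadratic rate is the limit.

\begin{proof}[of Theorem~\ref{thm:lower}]
To a polynomial $G$ associate a matrix $\Gamma(G)$. Its rows are indexed by
pairs of an $x$-variable and a $y$-variable. Its columns are indexed by pairs
of an $x'$-variable and a $y'$-variable. An entry is the coefficient in $G$ of
the product of these four variables. The map $\Gamma$ is linear.

The sum of all outputs is $P=\sum_{i,j,k}x_{ij}x'_{ij}y_{jk}y'_{jk}$. The
matrix $\Gamma(P)$ is diagonal with $U^3$ ones, so it has rank $U^3$.

Now let $G$ be a polynomial in the linear forms $\lambda_1,\dots,\lambda_M$ of
one task. Let $\lambda^x_a$ and $\lambda^y_a$ be the coefficient vectors of
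$\lambda_a$ on the $x$-variables and the $y$-variables. Only products of four
forms contribute to $\Gamma(G)$. Expanding them shows that every column of
$\Gamma(G)$ lies in the span of the vectors $\lambda^x_a\otimes\lambda^y_b$.
Hence $\Gamma(G)$ has rank at most $M^2$.

In a linear scheme, $P$ is a sum of one such polynomial for each task. There
are therefore at least $U^3/M^2$ tasks, and each costs $M/B$. \qed
\end{proof}

\end{document}
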